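\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prob}{Problem}
\newtheorem{qu}{Question}
\newtheorem*{kak}{Kakutani's Theorem}

\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ends}{End}
\DeclareMathOperator{\Seed}{Seed}

\begin{document}

\title[The phase transition for multicoloured subgraphs]{The phase transition for highly connected multicoloured subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as asked how large a $k$-connected subgraph with at most $s$ colours must appear in every $r$-colouring of $E(K_n)$. Liu, Morris and Prince showed that the answer passes from $o(n)$ to $n-o(n)$ when $s$ has order $\sqrt r$, and conjectured that for $s=c\sqrt r$ with $c\le\sqrt2$ it is asymptotically $cn/\sqrt2$. We prove their conjecture for every $c\le1/\sqrt2$, that is, from the start of the transition until half of the vertices are connected. We also show that it fails when $c$ is close to $\sqrt2$.
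\end{abstract}

\maketitle

\section{Introduction}

Given $n,r,s,k\in\N$, let $m(n,r,s,k)$ be the largest $m$ such that every $r$-colouring of $E(K_n)$ contains a $k$-connected subgraph with at least $m$ vertices and at most $s$ colours. The problem of determining this function is due to Bollob\'as. In this paper we shall study it in the range where a positive proportion of the vertices first becomes connected.

We first describe what is known. Gy\'arf\'as~\cite{Gy} and F\"uredi~\cite{Fu} proved that $m(n,r,1,1)\ge n/(r-1)$. Liu, Morris and Prince treated general $k$, for $s=1$ in~\cite{LMP1} and for $s\ge2$ in~\cite{LMP2}. They found a phase transition: for large $n$, the ratio $m(n,r,s,k)/n$ tends to $0$ if $s\ll\sqrt r$, and to $1$ if $s\gg\sqrt r$. To describe its shape they introduced the function
$$h(c)\;=\;\liminf_{k\to\infty}\,\liminf_{r\to\infty}\,\liminf_{n\to\infty}\,\frac{m(n,r,\lfloor c\sqrt r\rfloor,k)}{n},$$
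for which their results give $1-e^{-c^2/4}\le h(c)\le c/\sqrt2$. The upper bound comes from blowing up a complete graph on $\lfloor\sqrt{2r}\rfloor$ vertices whose edges all have different colours. They conjectured~\cite[Conjecture~3]{LMP2} that $h(c)=c/\sqrt2$ for every $c\in(0,\sqrt2]$. As weaker questions, they asked whether $h(c)=1$ for some $c$, and whether $h(c)/c$ stays away from zero as $c\to0$.

Since then, Alon, Buci\'c, Christoph and Krivelevich~\cite{ABCK} have determined $m(n,r,s,1)$ for large $n$ up to a logarithmic factor. In particular, for $s\le\sqrt r$ it lies between $\Omega(s^2n/r)$ and $O(s^2n\log r/r)$. They also improved the constant in the exponent of the lower bound from~\cite{LMP2}, but that bound remains quadratic in $c$ when $c$ is small. Manas~\cite{Ma} has found, up to a constant factor, the number of colours needed to connect all of the vertices. As far as we know, $h(c)$ has not been determined for any $c>0$.

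Our main result determines the first half of the transition.

\begin{thm}\label{main}
Let $0<c\le1/\sqrt2$ and $\eps>0$. If $r\ge r_0(c,\eps)$, then for every $k\in\N$ and all sufficiently large $n$,
$$\Big(\frac c{\sqrt2}-\eps\Big)n\;\le\;m\big(n,r,\lfloor c\sqrt r\rfloor,k\big)\;\le\;\Big(\frac c{\sqrt2}+\eps\Big)n.$$
In particular, $h(c)=c/\sqrt2$ for every $c\le1/\sqrt2$.
\end{thm}

Thus $(1+o(1))\sqrt{r/2}$ colours are necessary and sufficient to $k$-connect $(1/2-o(1))n$ vertices. Note that, by the upper bound of~\cite{ABCK}, the same blow-up is far from optimal when $s\ll\sqrt r/\log r$.

We shall prove the lower bound in the following form, which needs no assumption on $n$ and treats all vertices alike.

\begin{thm}\label{frac}
Let $0<\alpha\le1/2$, $\eps>0$ and $r\ge r_0(\alpha,\eps)$. Every $r$-coloured complete graph has a random connected subgraph which always uses at most $(\alpha+\eps)\sqrt{2r}$ colours, and which contains each vertex with probability at least $\alpha-\eps$.
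\end{thm}

Theorem~\ref{main} cannot be extended to the whole of the conjectured range. A simple product construction gives the following bound.

\begin{thm}\label{end}
If $j\in\N$ and $0<c<j/\sqrt{2j-1}$, then
$$h(c)\;\le\;1-\Big(1-\frac{c\sqrt{2j-1}}j\Big)\binom{2j-1}j^{-1}.$$
In particular $h(c)<1$ for every $c$, and $h(c)<c/\sqrt2$ when $c$ is close to $\sqrt2$.
\end{thm}

The proof of Theorem~\ref{frac} is guided by the extremal example. Suppose that the edges of $K_N$ have distinct colours, and select each with probability $\lambda/N$, where $\lambda<1$. The resulting random graph is subcritical, and so is almost a forest~\cite{ER}. If we join its non-trivial components using one further colour each, then almost no colour is wasted. We shall show that a version of this procedure does at least as well in every colouring. The main difficulty is that a colour may have several components, and we cannot afford to join each of them separately. We therefore allow three ways of paying for a colour, and prove that one of them is always efficient enough. A fixed point argument then gives selection probabilities which serve every vertex equally well, and we analyse the outcome using a branching process.

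Section~\ref{tools} contains two preparatory lemmas. In Section~\ref{choose} we shall find the selection probabilities, in Section~\ref{half} we shall prove Theorems~\ref{main} and~\ref{frac}, and in Section~\ref{top} we shall prove Theorem~\ref{end}. Section~\ref{probs} lists some open problems.

\section{Tools}\label{tools}

Fix an $r$-colouring of the complete graph on a finite set $V$. For $A\subset V$, let $\cost(A)$ be the least $t$ such that $A$ lies in a single component of the graph formed by some $t$ colours. Sets with at most one vertex have cost zero. Since any two vertices are joined by an edge, we have the following.

\begin{obs}\label{union}
For all $A,B\subset V$ we have $\cost(A\cup B)\le\cost(A)+\cost(B)+1$.
\end{obs}

We shall use two bounds from~\cite[Section~5]{LMP2}.

\begin{thm}[Liu, Morris and Prince]\label{LMP}
For all $n,r,s,k\in\N$,
$$m(n,r,s,1)\ge\big(1-e^{-s^2/3r}\big)n\quad\text{and}\quad m(n,r,s,k)\le(s+1)\left\lceil\frac n{\lfloor\sqrt{2r}\rfloor}\right\rceil.$$
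\end{thm}

By blowing up the vertices, the first bound extends to weights: given $w\colon V\to[0,\infty)$, every $W\subset V$ has a subset of cost at most $s$ and weight at least $(1-e^{-s^2/3r})w(W)$. We shall also use the Mecke formula for Poisson processes~\cite[Chapter~4]{LP}, and the following theorem~\cite{Ka}.

\begin{kak}
Let $K$ be a non-empty compact convex subset of a Euclidean space, and let $\Phi$ assign to each point of $K$ a non-empty convex subset of $K$. If the graph of $\Phi$ is closed, then $x\in\Phi(x)$ for some $x\in K$.
\end{kak}

Until the proof of Theorem~\ref{frac} is complete, we fix $0<\alpha\le1/2$ and put
$$q=1-\alpha,\qquad\lambda=\log(1/q),\qquad\psi=\alpha/\lambda.$$
Then $\alpha\le\lambda\le2\alpha$ and $\lambda<1$. Also $\psi^2\ge q$, because $\alpha=2\sqrt q\sinh(\lambda/2)$.

The constant in Theorem~\ref{main} comes from the next inequality. Each of its hypotheses will correspond to one way of using a colour.

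\begin{lemma}\label{ineq}
Let $x_1\ge\dots\ge x_j\ge0$, let $b_1,\dots,b_j\ge2$ be integers, and write $b=b_1$. Put $x_2=0$ if $j=1$. Suppose that
\begin{enumerate}
\item[$(a)$] $\sum_i(1-2^{1-b_i})x_i\le2q$;
\item[$(b)$] $(b-1)x_1+x_2\le b$;
\item[$(c)$] if $b=2$, then $x_1+\sum_{i>1}(1-q^{b_i-1})x_i\le2\psi$;
\item[$(d)$] $(1-q^{b-1})x_1\le1-q^b$.
\end{enumerate}
Then $\sum_i(1-1/b_i)x_i^2\le2\psi^2$.
\end{lemma}

\begin{proof}
Let $\beta_i=1-1/b_i$ and $\beta_i'=1-2^{1-b_i}$, so that $\beta_i\le\beta_i'$. Write $x,\beta,\beta'$ for $x_1,\beta_1,\beta_1'$, and let $X=\sum_i\beta_ix_i^2$. By $(b)$ we have $x_2\le1$. Hence if $\beta x\le\beta'$, then $X\le\sum_i\beta_i'x_i\le2q\le2\psi^2$. So assume that $\beta x>\beta'$, and in particular that $x>1$. By $(a)$ and $(b)$,
\begin{equation}\label{X}
X\;\le\;\beta x^2+\big(b-(b-1)x\big)(2q-\beta'x).
\end{equation}

\noindent Case 1: $x\le2q$. Replacing $\beta'$ by $\beta$ in~\eqref{X} gives
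$$X\;\le\;2q+(b-1)(x-1)(x-2q)\;\le\;2q.$$

\noindent Case 2: $x>2q$ and $b=2$. Here $x_2\le2-x<2\alpha$. By concavity in $\alpha$ we have $1-q^{b_i-1}\ge2\alpha\beta_i'\ge2\alpha\beta_i$. So, writing $\Sigma=\sum_{i>1}\beta_ix_i$ and using $(c)$,
$$X\;\le\;x^2/2+2\alpha\Sigma\;\le\;(x+2\alpha\Sigma)^2/2\;\le\;2\psi^2.$$

\noindent Case 3: $x>2q$ and $b\ge3$. Let $d=x-1$. By $(d)$,
$$2q-1\;<\;d\;\le\;\frac1{q^{-1}+\dots+q^{-(b-1)}}\;\le\;\frac{q^2}{1+q}.$$
Hence $q^2+q<1$, so $q^{-1}>8/5$, and therefore $d\le1/(2b-2)$. If $b\ge4$, this gives $\beta x\le1-1/(2b)\le\beta'$, contrary to our assumption. So $b=3$. The derivative of $q^2/(1+q)$ is at most $3/4$ on $[1/2,1]$, so $d\le\frac16+\frac34(q-\frac12)$, that is, $4q\ge\frac{10}9+\frac{16}3d$. Now~\eqref{X} gives
$$X-2q\;\le\;\frac{13}6d^2+\frac{25}{12}d-\frac1{12}-4qd\;\le\;-\frac{114d^2-35d+3}{36}\;<\;0,$$
since $35^2<12\cdot114$.
\end{proof}

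Let $L$ be a large integer, and put
$$N=\sqrt{2r},\qquad Q=L^{63},\qquad\xi=(\log N)^{-1/2}.$$
We regard $\alpha$ and $L$ as fixed, and let $r\to\infty$. Our asymptotic notation may depend on $\alpha$ and $L$, but not on $V$, the colouring or the weights below.

A \emph{weighting} is a function $w\colon V\to[0,\infty)$ with $w(V)=N$. For a graph $C$ on a subset of $V$, let $w(C)=w(V(C))$ and $e_w(C)=\sum_{uv\in E(C)}w(u)w(v)$. The next lemma says that, outside a set of small cost, almost every edge lies in a monochromatic component of weight $\Theta(1)$.

\begin{lemma}\label{clean}
Let $w$ be a weighting. There exist a set $A$ with $\cost(A)\le N/L^4$, and a family of edge-disjoint graphs in $V\setminus A$, called pieces, which are divided into $\lfloor(1+L^{-3})r\rfloor$ possibly empty bundles, such that
\begin{enumerate}
\item[$(a)$] each bundle has at most $L^{58}$ pieces, and these are subgraphs of distinct components of a single colour;
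\item[$(b)$] $L^{-28}\le w(C)\le2L^4$ for every piece $C$;
\item[$(c)$] each vertex lies in at most $N\log N$ pieces;
\item[$(d)$] $\sum_Ce_w(C)\ge(\nu^2-10L^{-3})r$, where $\nu=1-w(A)/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $A$ to maximise $w(A)-L^4\cost(A)$, and let $U=V\setminus A$. Comparison with the empty set gives $\cost(A)\le N/L^4$, and Observation~\ref{union} gives
\begin{equation}\label{closed}
w(B)\le L^4\big(\cost(B)+1\big)\quad\text{for every }B\subset U.
\end{equation}

Let $\zeta=L^{-27}$. Call an ordered pair $(u,v)$ of distinct vertices of $U$ \emph{thin} if the vertices of $U$ joined to $v$ in the colour of $uv$ have total weight at most $\zeta$. Let $W$ be the set of those $u\in U$ for which $\{v:(u,v)\text{ is thin}\}$ has weight at least $N/L^3$. We claim that $w(W)<N/L^3$.

Suppose not, and let $t=\lceil N/L^8\rceil$. By the weighted form of Theorem~\ref{LMP}, some $B\subset W$ has cost at most $t$ and weight at least $N/(2L^{19})$. Thus $t\,w(B)\ge\zeta r$. For $v\in U$, let $\pi(v)$ be the proportion of the weight of $B$ carried by vertices $u$ with $(u,v)$ thin. Then $\sum_vw(v)\pi(v)\ge N/L^3$. The vertex $v$ is joined to $B$ in at least $\pi(v)w(B)/\zeta$ colours, so $t$ independent random colours include one of these with probability at least $1-e^{-\pi(v)}\ge\pi(v)/2$. Hence some subset of $U$ has cost at most $2t$ and weight at least $N/(2L^3)$. This contradicts~\eqref{closed}, and proves the claim. It follows that the sum of $w(u)w(v)$ over the thin pairs is at most $2N^2/L^3=4r/L^3$.

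Now let $C$ range over the restrictions to $U$ of the monochromatic components. By~\eqref{closed}, each has weight at most $2L^4$, and each vertex of $U$ has weight at most $L^4$. So $\sum_Ce_w(C)=\nu^2r-O(N)$. The vertices whose neighbourhood in $C$ has weight more than $\zeta$ have total weight at most $2e_w(C)/\zeta$, and so the edges between them contribute at most $2e_w(C)^2/\zeta^2$ to $e_w(C)$. Hence if $e_w(C)<\zeta^2/4$, then at least half of $e_w(C)$ comes from thin pairs. We discard these graphs, losing edge weight at most $8r/L^3$. At most $4L^{54}r$ graphs remain.

The vertices lying in more than $N\log N$ of the remaining graphs have total weight $O(N/\log N)$. Delete them, and then discard each graph whose weight is less than $L^{-28}$. Such a graph has already lost half of its edge weight, so these two steps lose only $o(r)$. The surviving graphs are our pieces. Grouping them colour by colour, $L^{58}$ at a time, requires at most $r+4r/L^4$ bundles.
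\end{proof}

\section{Choosing the colours}\label{choose}

We shall build our subgraph from \emph{items}, each of which records a colour and a way of using it. An item $I$ consists of a colour, some distinct components of that colour, called \emph{blocks}, and, in each block, a non-empty set of \emph{ends} and a set of \emph{targets}. A vertex may be both an end and a target, and there are at most $Q$ ends in all. The targets are the vertices we hope to gain, and the ends are the vertices through which we hope to reach them.

If a block has only one end, then it is \emph{seeded}, and that end is a \emph{seed}. If it has $b\ge2$ ends, then it is \emph{open}, and the item specifies for each target $y$ of the block a set $\sigma(I,y)$ of $b-1$ of these ends, not including $y$. We call these the \emph{sources} of $y$. Targets in seeded blocks have no sources. Write $T(I)$, $\Ends(I)$ and $\Seed(I)$ for the sets of all targets, ends and seeds of $I$.

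Each item also has one of three types, which determines its price.
\begin{itemize}
\item A \emph{plain} item has price $1$.
\item A \emph{prepaid} item has price $2\psi$. All of its blocks are open, and one of them, which has exactly two ends, is designated the \emph{main} block.
\item An \emph{optional} item has a single block, with $b\ge2$ ends, and has price $1-q^b$.
\end{itemize}
The \emph{value} $\val(I,y)$ is $1$ if $y$ is a target in a seeded or main block, is $1-q^{b-1}$ if $y$ is a target in any other block with $b$ ends, and is $0$ if $y\notin T(I)$. All prices and all non-zero values are at least $\alpha$.

To motivate these numbers, imagine that each end is reached independently with probability $\alpha$. A target in an open block is then reached through a source with probability $1-q^{b-1}$. We shall pay for an optional item only if one of its ends is reached. The price of a prepaid item includes the expected cost of making sure that its main block is reached. Seeded blocks will be used only when their seeds belong to a small set which is connected in advance.

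There are finitely many items. For a measure $z$ on them, put
$$\price(z)=\sum_Iz(I)\price(I)\quad\text{and}\quad\val_z(y)=\sum_Iz(I)\val(I,y).$$
Given a weighting $w$ and a set $S\subset V$, write $w_S=\prod_{u\in S}w(u)$. We say that $z$ is \emph{$w$-spread} if, for every $y\in V$, every non-empty $S\subset V$ and all distinct $u,u'\in V$,
\begin{enumerate}
\item[(S1)] $w\big(T(I)\cup\Ends(I)\big)\le Q$ whenever $z(I)>0$;
\item[(S2)] $z\{I:y\in T(I),\ S\subset\sigma(I,y)\cup\Seed(I)\}\le\xi w_S$;
\item[(S3)] $z\{I:u\text{ and }u'\text{ are ends of the same block of }I\}\le\xi w(u)w(u')$;
\item[(S4)] $z\{I:S\subset\Ends(I)\}\le\xi Nw_S$.
\end{enumerate}

We would like every vertex to receive value about $\lambda$, for a total price of $\alpha N$. We first achieve this on average.

\begin{lemma}\label{average}
For every weighting $w$ there exist a set $A$ with $\cost(A)\le N/L^4$, and a $w$-spread measure $z$ with $\price(z)\le\alpha N$, such that
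$$\lambda w(A)+\sum_yw(y)\val_z(y)\;\ge\;(1-1/L)\lambda N.$$
\end{lemma}

\begin{proof}
Let $A$, $\nu$ and the bundles be given by Lemma~\ref{clean}. If $\nu\le1/L$ we may take $z=0$, so assume that $\nu>1/L$. We consider only vertices which lie in some piece.

Call two vertices \emph{related} if they are equal, or if at least $N/\log N$ bundles contain them both. By parts $(a)$--$(c)$ of Lemma~\ref{clean}, the vertices related to a given vertex have weight $O(\log^2N)$. Let $G$ be the graph in which two vertices are adjacent if they are related, or if the vertices related to both have weight at least $1/\log N$. Every neighbourhood in $G$ has weight $O(\log^5N)$.

Choose a bundle uniformly at random. From each of its pieces $C$, choose $L^3$ independent \emph{samples}, each equal to $u\in V(C)$ with probability $w(u)/w(C)$. There are at most $Q$ samples and, given the bundle,
\begin{equation}\label{sample}
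\PP(\text{every vertex of $S$ is sampled})=O(w_S)\quad\text{for every }S\subset V.
\end{equation}
The components of the subgraph of $G$ induced by the samples will be called \emph{classes}. Let $b(C)$ be the number of classes containing a sample from $C$.

Let $C^*$ be the set of vertices of $C$ which are not related to samples from two different classes. By the definition of $G$, we have $w(C^*)=w(C)-O(1/\log N)$. If $y\in C^*$ is related to a sample, we call the class of that sample the class of $y$; otherwise $y$ has no class.

Let $C_1,\dots,C_j$ be the pieces of the bundle with $b_i=b(C_i)\ge2$, ordered so that $w(C_1^*)\ge\dots\ge w(C_j^*)$. In each $C_i$ fix $b_i$ samples from distinct classes, its \emph{representatives}. For each $y\in C_i^*$ fix $b_i-1$ representatives of $C_i$, none of them in the class of $y$.

For each set $Y$ of classes we define a plain item $I_Y$, whose blocks are the monochromatic components containing $C_1,\dots,C_j$. The targets in the $i$th block are the vertices of $C_i^*$, except those whose class is in $Y$. If some representative of $C_i$ lies in a class of $Y$, then one such representative is the only end of the block. Otherwise its ends are all the representatives, and the sources of a target are the $b_i-1$ representatives fixed above.

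Call the following items \emph{available}: the items $I_Y$; the prepaid item obtained from $I_\emptyset$ by making the first block main, if $b_1=2$; and the optional item consisting of the first block of $I_\emptyset$. Observe that in an available item no target is related to a seed or to one of its own sources, and no two ends of a block are related. Let
$$\gamma\;=\;\max_I\,\frac{\psi}{\price(I)}\sum_yw(y)\val(I,y),$$
where the maximum is over the available items, and $\gamma=0$ if $j=0$.

\medskip\noindent Claim 1: $\gamma^2\ge\frac12\sum_i(1-1/b_i)\,w(C_i^*)^2$.\medskip

We may assume that $j\ge1$, so that $\gamma>0$. It suffices to check the hypotheses of Lemma~\ref{ineq} for $x_i=\psi w(C_i^*)/\gamma$. The prepaid and optional items give $(c)$ and $(d)$.

For $(a)$, leave each class out of $Y$ independently with probability $1/(2q)$. A vertex $y\in C_i^*$ is a target of $I_Y$ with probability at least $1/(2q)$. Given this, its value is $1$ unless its $b_i-1$ fixed representatives all avoid $Y$, which has probability $(2q)^{1-b_i}$, and in any case its value is at least $1-q^{b_i-1}$. So $\E\val(I_Y,y)\ge(1-2^{1-b_i})/(2q)$, and $(a)$ follows.

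For $(b)$, divide the classes into $b_1$ groups so that each group contains one representative of $C_1$, and the representatives of $C_2$, if it exists, meet at least two groups. Let $Y$ be a uniformly random group. A vertex of $C_1^*$ has value $1$ with probability at least $1-1/b_1$, and a vertex of $C_2^*$ has value $1$ with probability at least $1/b_1$. This gives $(b)$, and proves the claim.

\medskip\noindent Claim 2: $\E\gamma^2\ge\nu^2-13L^{-3}$.\medskip

This is a sampled form of the Motzkin--Straus inequality~\cite{MS}. Fix the bundle and one of its pieces $C$. Let $\pi_C(u,v)$ be the probability that $u$ and $v$ lie in the same class, given that they are the first two samples from $C$. At most $(1-1/b(C))L^6$ ordered pairs of samples from $C$ lie in different classes, so
$$\frac12\,\E\big(1-1/b(C)\big)\,w(C)^2\;\ge\;(1-L^{-3})\sum_{uv\in E(C)}w(u)w(v)\big(1-\pi_C(u,v)\big).$$
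Let $W(u,v)$ be the sum, over the $u$--$v$ paths in $G$ with at most $Q$ internal vertices, of the product of the weights of the internal vertices. As in~\eqref{sample}, we have $\pi_C(u,v)=O(W(u,v))$. Moreover $\sum_vw(v)W(u,v)\le(\log N)^{O(1)}$ for every $u$. The pieces are edge-disjoint, so summing over the pieces of all the bundles gives
$$\sum_C\sum_{uv\in E(C)}w(u)w(v)\pi_C(u,v)\;\le\;N(\log N)^{O(1)}\;=\;o(r).$$
By Claim~1 and Lemma~\ref{clean}$(d)$, it follows that
$$\E\gamma^2\;\ge\;\frac{1-L^{-3}}{1+L^{-3}}\big(\nu^2-10L^{-3}\big)-o(1),$$
which proves Claim~2.\medskip

Now $\gamma\le Q/\alpha$ and $(\nu-1/L)^2\le\nu^2-L^{-2}$, so the event $\gamma\ge\nu-1/L$ has probability $\Omega(1)$. Take the distribution of an item attaining $\gamma$, conditioned on this event, and scale it to obtain a measure $z$ of price $\alpha N$. Then
$$\sum_yw(y)\val_z(y)\;\ge\;(\nu-1/L)\,\alpha N/\psi\;=\;(\nu-1/L)\lambda N,$$
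which is the required inequality.

It remains to check that $z$ is $w$-spread. Every bundle has weight at most $Q$, which gives (S1). The total mass of $z$ is at most $N$, so the mass of a set of items is at most $O(N)$ times the probability that one of them is available. An available item counted in (S2) or (S3) comes from a bundle containing two specified unrelated vertices, and there are fewer than $N/\log N$ such bundles. By~\eqref{sample}, the mass in question is therefore
$$O\Big(N\cdot\frac N{r\log N}\cdot w_S\Big)\;\le\;\xi w_S,$$
where $S=\{u,u'\}$ in the case of (S3). In the same way, Lemma~\ref{clean}$(c)$ bounds the mass in (S4) by $O(w_S\log N)$.
\end{proof}

Next we pass from the average vertex to every vertex.

\begin{lemma}\label{every}
There exist a weighting $w$, a $w$-spread measure $z$ with $\price(z)\le\alpha N$, and a random set $A^*$ of cost at most $N/L$, such that every $y\in V$ satisfies
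$$\val_z(y)\ge(1-2/L)\lambda\quad\text{or}\quad\PP(y\notin A^*)\le e^{-L}.$$
\end{lemma}

\begin{proof}
Let $K$ be the set of triples $(w,\theta,z)$ in which $w$ is a weighting, $\theta$ is a convex combination of indicator functions of sets of cost at most $N/L^4$, and $z$ is a measure of price at most $\alpha N$. This set is compact and convex. Let $\Phi(w,\theta,z)$ consist of those $(w',\theta',z')\in K$ such that $w'$ minimises $\langle w',\lambda\theta+\val_z\rangle$ among all weightings, $z'$ is $w$-spread, and
$$\langle w,\lambda\theta'+\val_{z'}\rangle\;\ge\;(1-1/L)\lambda N.$$
This set is convex, and it is non-empty by Lemma~\ref{average}. The graph of $\Phi$ is closed, since (S1) says that $z'(I)\big(w(T(I)\cup\Ends(I))-Q\big)\le0$ for each $I$, and the other conditions are also weak inequalities between continuous functions.

By Kakutani's Theorem there is a fixed point $(w,\theta,z)$. It satisfies $\lambda\theta(y)+\val_z(y)\ge(1-1/L)\lambda$ for every $y$. Regard $\theta$ as the mean of the indicator of a random set of cost at most $N/L^4$, and let $A^*$ be the union of $L^2$ independent copies of this set. Then $\cost(A^*)\le N/L^2+L^2\le N/L$. If $\val_z(y)<(1-2/L)\lambda$, then $\theta(y)>1/L$, and so $\PP(y\notin A^*)\le e^{-L}$.
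\end{proof}

\section{The first half of the jump}\label{half}

In this section we shall turn the measure given by Lemma~\ref{every} into a connected subgraph, and then pass from $k=1$ to general $k$. Let $w$, $z$ and $A^*$ be as in that lemma, and call $y$ \emph{cheap} if $\PP(y\notin A^*)\le e^{-L}$. Put $\delta=1/(LQ)$, and fix $D\in\N$ with $(1-\delta)^D\le1/L$.

We begin by adjusting $z$ in three steps. When an item is modified at random, its mass is shared among the outcomes according to their probabilities.

First, divide $z$ by $1-2/L$. Then delete targets at random, with probabilities depending on the vertex, so that $\val_z(y)=0$ if $y$ is cheap and $\val_z(y)=\lambda$ otherwise. Now $z$ has price at most $(\alpha+2/L)N$ and mass at most $2N$, and (S1)--(S4) hold with $2\xi$ in place of $\xi$. The items with a given target have mass at most $\lambda/\alpha\le2$. Call two vertices \emph{close} if they are equal, or if at this stage the items having both as targets have mass at least $\xi^{1/2}$. By (S1), for each $u\in V$,
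\begin{equation}\label{close}
w\{u'\ne u:u'\text{ is close to }u\}\;\le\;2Q\xi^{-1/2}.
\end{equation}
So, by (S3), the items having two close ends in one block have mass $o(N)$.

Second, convert all of these items, and a proportion $\delta$ of the mass of every other item, into items of a fourth type, called \emph{direct}. A direct item has a colour, blocks and targets, but no ends, seeds or sources, and all of its targets have value $1$. When converting $I$ we keep each target $y$ with probability $\val(I,y)$, so that $\val_z$ does not change.

Third, for each cheap vertex $y$ add a \emph{dummy} item of mass $\lambda$. This is a direct item with no colour and no blocks, whose only target is $y$. We now have, for every $y\in V$,
\begin{equation}\label{exact}
\val_z(y)=\lambda,\quad\text{of which at least $\delta\lambda$ comes from direct items.}
\end{equation}
From now on we consider only items of positive mass. By (S1) and (S4), each of their ends has weight in $(0,Q]$.

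For $0\le a\le\alpha$, let $\ell(a)=-\log(1-a)/\lambda$. By convexity, $\ell(a)\le a/\alpha$. Since $\lambda<1$, the function $(1-\ell(a))/(1-a)$ decreases continuously from $1$ to $0$. It therefore equals $\PP(\Lambda>a)$ for some continuous random variable $\Lambda\in[0,\alpha]$, and
\begin{equation}\label{label}
\E(1-\Lambda)^2\;=\;1-2\int_0^\alpha\big(1-\ell(a)\big)\,da\;=\;2\psi-1.
\end{equation}
We give each item a \emph{label}, by replacing $z$ with its product with the distribution of $\Lambda$. In what follows, labels are almost surely distinct.

Here is the random construction. Let $R$ contain each vertex $u$ independently with probability $p(u)=\min\{1,\delta w(u)\}$, and write $p_S=\prod_{u\in S}p(u)$. Note that $p(u)=\delta w(u)$ for every end $u$. Given $R$, let $\Pi$ be a Poisson process of labelled items with intensity
$$dz_R(I)\;=\;\frac{\mathbf 1[\Seed(I)\subset R]}{p_{\Seed(I)}}\,dz(I).$$
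Thus $\E z_R=z$. We choose $A^*$ independently of $R$ and $\Pi$.

A \emph{route} from a vertex $y_1$ is a sequence $y_1,I_1,\dots,y_j,I_j$, with $1\le j\le D$, in which the $I_i$ are distinct items of $\Pi$,
$$y_i\in T(I_i)\ \text{ for }i\le j,\qquad y_{i+1}\in\sigma(I_i,y_i)\ \text{ for }i<j,$$
and $\val(I_j,y_j)=1$. The \emph{level} of the route is the label of $I_j$ if $y_j$ lies in a main block of $I_j$, and is $0$ otherwise.

The \emph{roots} of a prepaid item are the two ends of its main block, and the roots of an optional item are its ends. An optional item $I\in\Pi$ is \emph{charged} if some root of $I$ has a route avoiding $I$. A prepaid item $I\in\Pi$ is \emph{charged} if neither root has a route which avoids $I$ and has level at most the label of $I$.

Let $X_1$ be the number of plain and prepaid items in $\Pi$, plus the number of charged items. Let $X_2$ be the number of direct items in $\Pi$ other than dummies, and let $X_3$ be the number of cheap vertices outside $A^*$ which are ends of items of $\Pi$. Finally, let $\Gamma$ be the set of vertices which have a route and are not cheap.

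\begin{lemma}\label{buy}
$\cost(A^*\cup\Gamma)\le X_1+(Q+1)X_2+X_3+|R|+N/L+1$.
\end{lemma}

\begin{proof}
Take at most $N/L$ colours which connect $A^*$, the colours of all plain, prepaid and direct items of $\Pi$, and the colours of the charged optional items. Fix a vertex $v_0$. Using at most one colour each, join $v_0$ to $A^*$, to each vertex of $R$, to each vertex counted by $X_3$, to each block of each direct item of $\Pi$, and to the main block of each charged prepaid item. We have used at most the stated number of colours.

Consider a route $y_1,I_1,\dots,y_j,I_j$, where $y_1$ is either not cheap or an end of an item of $\Pi$. We claim that $y_1$ is now connected to $v_0$. An optional item on the route cannot be the last, and the remainder of the route shows that it is charged. So we have taken the colour of every item on the route, and $y_1$ is connected to $y_j$. If $I_j$ is a dummy, then $y_j$ is a cheap end, so it lies in $A^*$ or is counted by $X_3$. If $I_j$ is any other direct item, or the block containing $y_j$ is seeded, or it is the main block of a charged item, then again $y_j$ is connected to $v_0$.

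In the remaining case, $y_j$ lies in the main block of an uncharged prepaid item. This block contains a root which has a route of smaller level. Only finitely many levels occur, so the claim follows by induction on the level.
\end{proof}

To estimate these quantities we use a branching process. Starting from a vertex $y$ at depth $0$, place below it a Poisson collection of labelled items, whose intensity is the restriction of $z$ to $\{I:y\in T(I)\}$. Below each such item $I$ place the vertices of $\sigma(I,y)$, at depth $1$. Continue independently from every vertex of depth less than $D$. A route in this tree is one which follows a downward path.

\begin{lemma}\label{tree}
Let $y\in V$ and $0\le a\le\alpha$. In the tree grown from $y$, the probability that $y$ has a route is at most $\alpha$, and the probability that it has a route of level at most $a$ is at least $(1-1/L)a$.
\end{lemma}

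\begin{proof}
Both bounds are proved, for all $y$ at once, by induction on the depth of the tree. If each source has a route with probability at most $\alpha$, then an item $I$ below $y$ begins a route with probability at most $\val(I,y)$. By~\eqref{exact}, $y$ then has a route with probability at most $1-e^{-\lambda}=\alpha$.

Now suppose that each source has a route of level at most $a$ with probability at least $\tau a$, where $0\le\tau\le1$. If $y$ lies in the main block of $I$, then $I$ begins such a route with probability at least
$$1-\PP(\Lambda>a)(1-\tau a)\;\ge\;\tau\big(1-\PP(\Lambda>a)(1-a)\big)\;=\;\tau\ell(a).$$
If $y$ lies in another open block, with $b$ ends, then by concavity the probability is at least
$$1-(1-\tau a)^{b-1}\;\ge\;\frac{\tau a}\alpha\big(1-q^{b-1}\big)\;\ge\;\tau\ell(a)\val(I,y).$$
For seeded blocks and direct items it is $1$. Put $\tau'=\delta+(1-\delta)\tau$. By~\eqref{exact}, the number of items below $y$ which begin such a route is Poisson with mean at least $\tau'\lambda\ell(a)$. It is therefore positive with probability at least $1-(1-a)^{\tau'}\ge\tau'a$. Starting from $\tau=0$ and iterating $D$ times, we reach $\tau=1-(1-\delta)^D\ge1-1/L$.
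\end{proof}

We next show that these trees describe $\Pi$ locally. Call two prepaid or optional items \emph{separated} if no root of either is a target of the other, or close to a root of the other. A \emph{start} is a single vertex, regarded as a root, or a single prepaid or optional item, or a separated pair of such items.

\begin{lemma}\label{couple}
Given a start, grow independent trees from its roots, and add its items to $\Pi$. There is a coupling under which the following holds with probability $1-o(1)$, uniformly over all starts: the routes from each root in its tree are exactly its routes in the enlarged process which avoid the starting item, if any, to which that root belongs.
\end{lemma}

\begin{proof}
Let $F$ be the forest, with each starting item placed above its roots. Call $F$ \emph{clean} if no two of its vertices are close, and no item of $F$ has a target among the vertices of $F$, other than those immediately above or below it. In particular, the vertices of a clean forest are distinct.

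We first show that $F$ is clean with probability $1-o(1)$. The start itself is clean. Generate the other items one at a time, and suppose that we are placing items below $y$, with the current forest clean and of size $t$. No other current vertex is close to $y$, so the new items which have such a vertex as a target have intensity at most $t\xi^{1/2}$. By~\eqref{close} and (S1), the ends which are close to a current vertex, or are targets of a current item, have weight $O(t\xi^{-1/2})$. So by (S2), the new items with such a source have intensity $O(t\xi^{1/2})$. Two sources in one block are never close. Since $F$ has expected size $O(1)$, the assertion follows.

Now fix a clean forest $F$ of bounded size. Let $I_1,\dots,I_j$ be its items other than the starting ones, let $S_0$ be the union of their sets of seeds, and let $Y$ be its set of vertices of depth less than $D$. Let $\mathcal E_F$ be the event that the items of $\Pi$ with a target in $Y$ are precisely $I_1,\dots,I_j$. On this event, the items below each $y\in Y$ are exactly the items of the enlarged process with target $y$, other than the item above $y$. Hence the routes agree as required. Moreover $F$ can be recovered from $\Pi$, so the events $\mathcal E_F$ are disjoint.

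Write $\mathcal T_y=\{I:y\in T(I)\}$. By (S2),
$$\E\big[z_R(\mathcal T_y)\mid S_0\subset R\big]\;\le\;z(\mathcal T_y)+\sum_{\emptyset\ne S\subset S_0}\frac{2\xi w_S}{p_S}\;=\;z(\mathcal T_y)+o(1).$$
The density of $\mathcal E_F$ with respect to $dz(I_1)\cdots dz(I_j)$ is
$$\frac{p_{S_0}}{\prod_ip_{\Seed(I_i)}}\;\E\Big[\exp\Big(-z_R\Big(\bigcup_{y\in Y}\mathcal T_y\Big)\Big)\;\Big|\;S_0\subset R\Big].$$
The first factor is at least $1$, so by Jensen's inequality this density is at least $(1-o(1))\exp\big(-\sum_{y\in Y}z(\mathcal T_y)\big)$. The last exponential is exactly the density of $F$ in the branching process.

For every fixed $t$, clean forests of size at most $t$ have total probability at least $1-O(1/t)-o(1)$. We can therefore couple $F$ and $\Pi$ so that $\mathcal E_F$ holds with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frac}]
Let $0<\alpha\le1/2$ and $\eps>0$, choose $L$ large in terms of $\eps$, and carry out the construction above. By Lemmas~\ref{tree} and~\ref{couple}, and the definition of a cheap vertex,
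\begin{equation}\label{cover}
\PP(y\in A^*\cup\Gamma)\;\ge\;\alpha-1/L\quad\text{for every }y\in V.
\end{equation}
It remains to bound the terms in Lemma~\ref{buy}.

Let $\mathcal P$ be the set of plain and prepaid items. Given $R$, the number $|\Pi\cap\mathcal P|$ is Poisson with mean $z_R(\mathcal P)$. By (S4), the variance of $z_R(\mathcal P)$ is at most
$$\sum_S\frac{z\{I:S\subset\Seed(I)\}^2}{p_S}\;=\;O(\xi N)\sum_Sz\{I:S\subset\Seed(I)\}\;=\;O(\xi N^2),$$
where $S$ ranges over the non-empty sets of at most $Q$ seeds. So $|\Pi\cap\mathcal P|=z(\mathcal P)+o(N)$ with probability $1-o(1)$.

Let $Z$ be the number of charged items. For a prepaid or optional item $I$, let $\chi(I)$ be the probability that it is charged when routes are taken in independent trees grown from its roots; put $\chi=0$ on other items. Prepaid and optional items have no seeds, so their intensity does not depend on $R$. By (S1), (S4) and~\eqref{close}, the pairs of such items which are not separated have mass $O(\xi^{1/2}N^2)$. The Mecke formula and Lemma~\ref{couple} therefore give
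$$\E Z=\int\chi\,dz+o(N)\quad\text{and}\quad\E Z(Z-1)=\Big(\int\chi\,dz\Big)^2+o(N^2).$$
Hence $Z=\int\chi\,dz+o(N)$ with probability $1-o(1)$.

By Lemma~\ref{tree}, an optional item with $b$ ends has $\chi(I)\le1-q^b$, which is its price. A prepaid item with label $a$ has
$$\chi(I)\;\le\;(1-a+a/L)^2\;\le\;(1-a)^2+1/L,$$
so by~\eqref{label} the average of $1+\chi(I)$ over its label is at most $2\psi+1/L$. The items which are not direct have total price at most $(\alpha+2/L)N$ and mass at most $2N$. Thus $X_1\le(\alpha+5/L)N$ with probability $1-o(1)$.

Finally, $\E|R|\le\delta N$, $\E X_2\le2\delta N+o(N)$ and $\E X_3\le2Qe^{-L}N$. So the remaining terms in Lemma~\ref{buy} have total expectation at most $4N/L$. By Markov's inequality,
$$\cost(A^*\cup\Gamma)\;\le\;\big(\alpha+5/L+4/\sqrt L\big)N\;\le\;(\alpha+\eps)N$$
with probability at least $1-1/\sqrt L-o(1)$. When this holds, take a connected subgraph containing $A^*\cup\Gamma$ with at most this many colours; otherwise take a single vertex. The theorem now follows from~\eqref{cover}.
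\end{proof}

To deal with general $k$, we show that the connectivity makes no difference to first order.

\begin{lemma}\label{k}
Let $r,s,k\in\N$ and $\rho>0$. If $m(t,r,s,1)\ge\rho t$ for every $t\ge2$, then $m(n,r,s,k)\ge\rho n-o(n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $0<\eps<\rho$, choose an integer $t>2^{r+2}/\eps^2$, and put $\eta=1/(8rt^2)$. Consider an $r$-colouring of $E(K_n)$, with $n$ large. In each colour class, repeat the following for as long as possible. If some vertex has positive degree less than $\eta n$, delete its edges. Otherwise, if some non-trivial component has a separating set of fewer than $k$ vertices, delete the edges meeting that set.

A step of the second kind splits a component into at least two parts with at least $\eta n/2$ vertices each. Parts formed at different times are nested or disjoint, so there are at most $2/\eta$ such steps in each colour. Hence we delete at most $2r\eta n^2$ edges in all. Afterwards each colour has at most $1/\eta$ non-trivial components, and they are all $k$-connected.

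Call a vertex \emph{rare} if fewer than $k$ vertices lie in exactly the same non-trivial monochromatic components as it does. The number of rare vertices is bounded independently of $n$. For each set $S$ of at most $s$ colours, let $G_S$ be the graph formed by the remaining edges with colours in $S$ and no rare endpoint. Two monochromatic components which share a vertex that is not rare share at least $k$ vertices, so their union is $k$-connected. It follows that each non-trivial component of $G_S$ lies in a $k$-connected subgraph with colours in $S$.

Choose $t$ vertices independently and uniformly. With probability at least $3/4-o(1)$ they are distinct, none is rare, and they span no deleted edge. In that case some component of some $G_S$ contains at least $\rho t$ of them. On the other hand, by Chebyshev's inequality, a component with $xn$ vertices contains at least $(x+\eps)t$ of them with probability at most $x/(\eps^2t)$. The sum of these probabilities, over all $S$ and all components, is less than $1/4$. So some component of some $G_S$ has at least $(\rho-\eps)n$ vertices.
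\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is contained in Theorem~\ref{LMP}. For the lower bound we may assume that $\eps<c/\sqrt2$. Apply Theorem~\ref{frac} with $\alpha=c/\sqrt2-\eps/2$, and with $\eps/4$ in place of $\eps$. Taking the expected order of the random subgraph, we obtain
$$m\big(t,r,\lfloor c\sqrt r\rfloor,1\big)\;\ge\;\big(c/\sqrt2-3\eps/4\big)t$$
for all large $r$ and every $t\ge2$. Lemma~\ref{k} completes the proof.
\end{proof}

\section{The end of the jump}\label{top}

The colouring below comes from a product of two intersecting families, a construction which goes back to Erd\H os and Lov\'asz~\cite{EL}. Manas~\cite[Lemma~3.2]{Ma} used the same idea for spanning subgraphs, with multicoloured cliques in place of projective planes.

\begin{proof}[Proof of Theorem~\ref{end}]
Fix $j$ and $c$, let $r$ be large, and let $p$ be the largest prime with $(2j-1)(p^2+p+1)\le r$. Then $p=(1-o(1))\sqrt{r/(2j-1)}$. Our colours are the points of $2j-1$ disjoint projective planes of order $p$. A \emph{pattern} is a choice of $j$ of these planes and one line in each. Assign patterns to the vertices of $K_n$ as evenly as possible. Any two patterns share a plane, so we may colour each edge with a point which lies on a line of each of its endpoints.

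Let $S$ be a set of at most $c\sqrt r$ colours. A vertex whose lines all miss $S$ meets no edge with a colour in $S$. To generate a uniformly random pattern, choose a random line in every plane, and then keep a random set of $j$ planes. The expected number of the $2j-1$ lines which meet $S$ is at most $|S|/p\le c\sqrt{2j-1}+o(1)$. By Markov's inequality, with probability at least $1-c\sqrt{2j-1}/j-o(1)$ fewer than $j$ of them meet $S$, and so at least $j$ miss it. In that event, the lines we keep all miss $S$ with probability at least $\binom{2j-1}j^{-1}$. Letting $n\to\infty$ and then $r\to\infty$ gives the stated bound.

Since $j/\sqrt{2j-1}\to\infty$, we have $h(c)<1$ for every $c$. As $h$ is non-decreasing, $h(c)\le h(\sqrt2)<c/\sqrt2$ for all $c\le\sqrt2$ close enough to $\sqrt2$.
\end{proof}

\section{Further Problems}\label{probs}

We have not determined $h(c)$ for any $c>1/\sqrt2$. Let $c^*$ be the supremum of those $c$ such that $h(x)=x/\sqrt2$ for all $x\le c$. Theorems~\ref{main} and~\ref{end} show that $1/\sqrt2\le c^*<\sqrt2$.

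\begin{prob}
Determine $c^*$, and find $h(c)$ for $c>c^*$.
\end{prob}

A substantial improvement will need another idea. If the colours are the lines of a projective plane, then $c\sqrt r$ uniformly random colours meet a proportion $1-e^{-c}+o(1)$ of the points, which is less than $c/\sqrt2$ once $c\ge0.74$. In that colouring one should take concurrent lines instead, and our proof makes no use of such choices.

Theorem~\ref{main} also leaves open the point at which the blow-up first becomes optimal. By~\cite{ABCK}, the range in our first question would be the largest possible up to a constant factor.

\begin{qu}
Is $m(n,r,s,k)=(1+o(1))\,sn/\sqrt{2r}$ whenever $\sqrt r/\log r\ll s\le\sqrt{r/2}$ and $n$ is sufficiently large?
\end{qu}

Finally, when the number of colours fits the construction exactly, there may be no error term at all.

\begin{qu}
Let $0<\alpha\le1/2$, let $t$ be sufficiently large, and let $s=\lfloor\alpha t\rfloor$. Is $m\big(n,\binom t2,s,1\big)=(s+1)n/t$ whenever $t$ divides $n$?
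\end{qu}

\end{document}
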